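\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[A Pythagorean law for Volterra-type convolution]{A Pythagorean Law for the Volterra-Type Convolution of Jacobi Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
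Loureiro and Xu wrote the series coefficients of the convolution of two Jacobi polynomials as sums of hypergeometric series, found a block of zeros among them, and asked for their asymptotics. We show that the $j$-th coefficient for degrees $m$ and $n$ is governed by the triangle with sides $m,n,j$. When $j$ is the longest side, the coefficient is exponentially small, of Airy type, or of algebraic size according as the triangle is obtuse, right, or acute. We find the leading terms for all $\alpha,\beta>-1$, and an exact reflection formula gives the other coefficients. We also determine all the zeros in the Legendre case and for generic parameters, and we prove an exponential bound beyond degree $\sqrt{m^2+n^2}$, with optimal exponent, for the convolution of arbitrary polynomials.
\end{abstract}

\maketitle

\section{Introduction}

After an affine change of variable, the Volterra-type convolution of two functions on a finite interval takes the form
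\[
(f*g)(x)=\int_0^x f(x-t)g(t)\md t,\qquad x\in[0,1].
\]
Spectral methods compute it by expanding $f$ and $g$ in Jacobi polynomials $P_n(x)=P_n^{(\alpha,\beta)}(2x-1)$, where $\alpha,\beta>-1$. Let $\ip{\cdot}{\cdot}$ be the inner product on $[0,1]$ with weight $w(x)=x^\beta(1-x)^\alpha$, and put $h_n=\ip{P_n}{P_n}$ and $p_n=P_n/\sqrt{h_n}$. Convolution is then encoded by the coefficients in
\begin{equation}\label{def}
p_m*p_n=\sum_{j=0}^{m+n+1}r^m_{j,n}\,p_j .
\end{equation}
They are symmetric in $m$ and $n$. In the notation of \cite{LX}, $\rho^{m;(\alpha,\beta)}_{j,n}=2\sqrt{h_mh_n/h_j}\;r^m_{j,n}$.

Hale and Townsend \cite{HT} found a recurrence and a scaled symmetry in $j$ and $n$ for the Legendre coefficients. Xu and Loureiro \cite{XL} extended both to the Jacobi family, the symmetry under the restriction $j,n>m$. The main theorem of Loureiro and Xu \cite[Theorem 3.4]{LX} expresses each coefficient as a sum of terminating ${}_3F_2$ and ${}_4F_3$ series, and states that
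\begin{equation}\label{block}
r^m_{j,n}=0\qquad\text{for } m<j<n-m-1 .
\end{equation}
Band structure of this kind underlies the solvers in \cite{Hale,GO,CX}. The formulas do not show, however, whether there are further zeros or how large the other coefficients are. Many of them were seen to be extremely small in \cite{XL,LX}, and \cite[\S5]{LX} poses the problem of finding their asymptotics in order to decide which may be discarded. We know of no later work on this problem.

In this paper we determine the size of the coefficients. The relevant threshold turns out to be $j=\sqrt{m^2+n^2}$, well below the degree $m+n+1$. Theorem \ref{main} and Proposition \ref{propS} give explicit leading terms above, at, and below this threshold, for all $\alpha,\beta>-1$ and large indices of comparable size. The picture resembles the Ponzano--Regge description of $6j$-symbols \cite{PR}, with an acute triangle in place of a Euclidean tetrahedron. We also prove converses to \eqref{block} and remove the restriction $j>m$ from the symmetry.

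Section 2 treats arbitrary polynomials and gives a bound valid for all degrees. Section 3 contains the exact results for the Jacobi family, including the Legendre case. The asymptotic formulas are derived in Section 4, and Section 5 draws a consequence for convolution matrices.

\section{Convolution of two arbitrary polynomials}

Let $\|\cdot\|$ be the supremum norm on $[0,1]$, and let $E_j(h)$ be the distance in this norm from $h$ to the polynomials of degree at most $j$. Put
\[
\gamma(z)=2\arsinh\sqrt z,\qquad \varrho(x)=\tfrac12\bigl(|x|+|x-1|-1\bigr).
\]
The function $\gamma$ is increasing and concave, with $\gamma'(z)=(z(1+z))^{-1/2}$. The ellipse $\varrho(x)=z>0$ is parametrized by
\begin{equation}\label{ellipse}
x=-\sinh^2(\xi/2),\qquad \xi=\xi_0+i\theta,\qquad \xi_0=\gamma(z),\quad |\theta|\leqslant\pi .
\end{equation}
We use two classical results \cite{Ach}. Bernstein's inequality states that $|f(x)|\leqslant\|f\|e^{m\gamma(\varrho(x))}$ if $\deg f\leqslant m$. Achieser's theorem states that $E_j(h)\leqslant\frac8\pi e^{-(j+1)\gamma(z)}$ if $h$ is real on $[0,1]$ and analytic with $|\Re h|\leqslant1$ inside the ellipse \eqref{ellipse}.

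\begin{lemma}\label{shrink}
Let $x$ be given by \eqref{ellipse}, let $\sigma=\sin^2(\theta/2)$, and let $0\leqslant t\leqslant1$. Then
\[
\varrho(tx)\leqslant tz-\frac{t(1-t)z\sigma}{1+z},
\]
and $\varrho(tx)\geqslant tz/3$ if $|\theta|\leqslant1$.
\end{lemma}

\begin{proof}
We have $|x|=z+\sigma$ and $|x-1|=1+z-\sigma$. Put $\ell=t|x-1|+1-t$, so that $1-\sigma\leqslant\ell\leqslant1+z$. The identity $|tx-1|^2=t|x-1|^2+1-t-t(1-t)|x|^2$ gives $\ell^2-|tx-1|^2=4t(1-t)z\sigma$. Hence
\[
\varrho(tx)=tz-\frac{\ell-|tx-1|}2=tz-\frac{2t(1-t)z\sigma}{\ell+|tx-1|}.
\]
The last denominator lies between $1-\sigma$ and $2(1+z)$, and $\sigma\leqslant1/4$ if $|\theta|\leqslant1$.
\end{proof}

To a triangle with real sides $m,n,j$ we attach
\[
X=j^2-m^2-n^2,\quad Y=j^2+m^2-n^2,\quad Z=j^2-m^2+n^2,\quad D=YZ-XY-XZ,
\]
and $\lambda=D/\sqrt{2|XYZ|}$. By Heron's formula, $D$ is $16$ times the squared area. Suppose that $X>0$, so that the angle opposite $j$ is obtuse, and define
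\begin{equation}\label{Phi}
z_1=\frac{XY}D,\quad z_2=\frac{XZ}D,\quad z=z_1+z_2=\frac{2j^2X}D,\qquad
\Phi=j\gamma(z)-m\gamma(z_1)-n\gamma(z_2).
\end{equation}
Since $1+z_1=2m^2Z/D$, $1+z_2=2n^2Y/D$ and $1+z=YZ/D$, we have
\begin{equation}\label{crit}
m\gamma'(z_1)=n\gamma'(z_2)=j\gamma'(z)=\lambda .
\end{equation}

\begin{theorem}\label{general}
Let $f$ and $g$ be real polynomials of degrees at most $m\geqslant1$ and $n\geqslant1$. For every integer $j$ with $\sqrt{m^2+n^2}<j<m+n$,
\begin{equation}\label{bound}
E_j(f*g)\leqslant\frac8\pi\,e^{-\Phi}\,\|f\|\,\|g\|,\qquad\text{and}\qquad
\Phi\geqslant\Phi_0:=\frac{2\sqrt2}3\,\frac{X^{3/2}}{\sqrt{YZ}} .
\end{equation}
With $\Phi_0$ in place of $\Phi$, the first inequality holds for every integer $j>\sqrt{m^2+n^2}$.
\end{theorem}

\begin{proof}
Assume $\|f\|=\|g\|=1$, take $z$ from \eqref{Phi}, and write $(f*g)(x)=x\int_0^1f(tx)g((1-t)x)\md t$. On the ellipse \eqref{ellipse} we have $|x|\leqslant1+z\leqslant e^{\gamma(z)}$. Bernstein's inequality and Lemma \ref{shrink} therefore give
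\[
|(f*g)(x)|\leqslant e^{\gamma(z)}\max_{0\leqslant t\leqslant1}\exp\bigl(m\gamma(tz)+n\gamma((1-t)z)\bigr).
\]
By concavity and \eqref{crit}, the maximum is attained at $t=z_1/z$. Achieser's theorem yields the first inequality.

Now regard $j$ as a real variable. By \eqref{crit},
\[
\partial\Phi/\partial j=\gamma(z)\geqslant2\sqrt{z/(1+z)}=2j\sqrt{2X/(YZ)} .
\]
Since $\md X=2j\md j$, since $YZ$ increases with $j$, and since $\Phi\to0$ as $X\to0$, integration gives $\Phi\geqslant\Phi_0$. For $j=m+n$ we use the ellipses belonging to real $j'\uparrow j$. For $j>m+n$ we have $E_j(f*g)=0$.
\end{proof}

For any probability measure on $[0,1]$, the $j$-th coefficient of $f*g$ in the orthonormal polynomials is at most $E_{j-1}(f*g)$ in modulus. The theorem thus applies to every such expansion. Theorem \ref{main}(ii) with $\alpha=\beta=-1/2$ will show that, for obtuse triangles of any fixed shape, Chebyshev polynomials attain \eqref{bound} within a factor $O(j)$. The exponent $\Phi$ is therefore best possible.

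\section{Symmetry and zeros of the Jacobi-based coefficients}

Put $s=\alpha+\beta+1$ and $\omega_n=\Gamma(n+s)/n!$. The standard properties of Jacobi polynomials used below are in \cite[Ch.~4]{Sz}. In particular, for $n\geqslant1$,
\[
h_n=\frac{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{(2n+s)\,n!\,\Gamma(n+s)} .
\]
For $k\leqslant n-1$, a $k$-fold antiderivative of $p_n$ is
\[
p_n^{[k]}(x)=\frac{P_{n+k}^{(\alpha-k,\beta-k)}(2x-1)}{(n+s-k)_k\sqrt{h_n}},
\]
and for $0\leqslant k\leqslant n-2$ we put
\begin{equation}\label{mu}
\mu_{n,k}=-p_n^{[k+1]}(0)=\frac{(-1)^{n+k}(\beta-k)_{n+k+1}}{(n+k+1)!\,(n+s-k-1)_{k+1}\sqrt{h_n}} .
\end{equation}
Let $\cT f$ be the antiderivative of $f$ with $\ip{\cT f}1=0$. The classical integration formula reads
\begin{equation}\label{tri}
\cT P_n=a_n^+P_{n+1}+a_n^0P_n+a_n^-P_{n-1},\qquad n\geqslant1,
\end{equation}
with the last term omitted for $n=1$. Here
\[
a_n^+=\frac{n+s}{(2n+s)_2},\qquad a_n^0=\frac{\alpha-\beta}{(2n+s)^2-1},\qquad
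a_n^-=-\frac{(n+\alpha)(n+\beta)}{(n+s-1)(2n+s-1)_2}.
\]

\begin{lemma}\label{anti}
For $k\leqslant n-1$ we have $\cT^kp_n=p_n^{[k]}$, and this polynomial is orthogonal to all polynomials of degree less than $n-k$. For all $j,n\geqslant1$ and $k\geqslant0$,
\begin{equation}\label{symT}
\ip{\cT^kp_n}{p_j}=(-1)^{j+n}\frac{\omega_j}{\omega_n}\ip{\cT^kp_j}{p_n}.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha,\beta>k-1$, the orthogonality of $p_n^{[k]}$ follows on writing $w$ as $(x(1-x))^k$ times the weight with parameters $\alpha-k,\beta-k$. It extends to all parameters by analytic continuation. Induction then gives $\cT^kp_n=p_n^{[k]}$. The span of $p_1,p_2,\dots$ is invariant under $\cT$, which is tridiagonal on it, and
\[
\frac{\ip{\cT p_{n+1}}{p_n}}{\ip{\cT p_n}{p_{n+1}}}=\frac{a_{n+1}^-h_n}{a_n^+h_{n+1}}=-\frac{n+1}{n+s}=-\frac{\omega_n}{\omega_{n+1}}.
\]
This is \eqref{symT} for $k=1$, and the relation passes to matrix powers.
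\end{proof}

For given $m$ and $j$ we write $D_k=\ip{p_m^{(k)}}{p_j}$. It vanishes for $k>m-j$.

\begin{lemma}\label{deriv}
For $j<m$ and $k\geqslant1$,
\begin{gather}
D_1=\frac{\Gamma(j+\alpha+1)\Gamma(m+\beta+1)-(-1)^{m+j}\Gamma(j+\beta+1)\Gamma(m+\alpha+1)}{j!\,\Gamma(m+s)\sqrt{h_mh_j}},\label{D1}\\
k(k+1)D_{k+2}=k(2k+1)(\alpha-\beta)D_{k+1}+\bigl((m-j)^2-k^2\bigr)\bigl((m+j+s)^2-k^2\bigr)D_k.\label{Drec}
\end{gather}
\end{lemma}

\begin{proof}
For $\alpha,\beta>0$, integration by parts and orthogonality give
\[
\ip{P_m'}{P_j}=\alpha P_j(1)\ip{P_m}{(1-x)^{-1}}-\beta P_j(0)\ip{P_m}{x^{-1}}.
\]
By Rodrigues' formula, the inner products on the right are the beta integrals $B(m+\beta+1,\alpha)$ and $(-1)^mB(m+\alpha+1,\beta)$. Analytic continuation gives \eqref{D1}.

Put $t=1-2x$, $e_k=k(k+s)$ and $\Delta=e_m-e_j=(m-j)(m+j+s)$. The Jacobi operator
\[
\cD=\tfrac14(1-t^2)\partial_x^2+\tfrac12\bigl((s+1)t+\beta-\alpha\bigr)\partial_x
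\]
satisfies $\ip{\cD f}{p_j}=-e_j\ip f{p_j}$ for polynomials $f$. Differentiating Jacobi's equation gives $\cD p_m^{(k)}=(e_k-e_m)p_m^{(k)}-kt\,p_m^{(k+1)}$. Let $U=\ip{tp_m^{(k+1)}}{p_j}$ and $V=\ip{t^2p_m^{(k+2)}}{p_j}$. Pairing both expressions for $\cD p_m^{(k)}$ with $p_j$, we get
\[
kU=(e_k-\Delta)D_k,\qquad V=D_{k+2}+2(\beta-\alpha)D_{k+1}+2(s+1)U+4e_jD_k .
\]
Pairing $\cD(tf)=t\cD f-(1-t^2)f'-((s+1)t+\beta-\alpha)f$ with $p_j$, for $f=p_m^{(k+1)}$, we get
\[
kV+D_{k+2}+(\beta-\alpha)D_{k+1}=(e_k+2k-\Delta)U .
\]
Eliminating $U$ and $V$ yields \eqref{Drec}.
\end{proof}

\subsection{A reflection formula}

The next theorem reduces the coefficients with $j\geqslant2$ to those in which $j$ is the largest index. The correction term is
\[
S^m_{j,n}=\sum_{k=0}^{m-j}\mu_{n,k}D_k .
\]
It equals $\mu_{n,0}$ if $j=m$. By \eqref{mu}, it vanishes if $j>m$, if $\beta=0$, or if $\beta=1$ and $j\ne m$. For $j>m$ the theorem recovers \eqref{block} and the symmetry of \cite{XL}, and for $\alpha=0$ part (c) is the symmetry of \cite{HT}.

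\begin{theorem}\label{reflect}
\textup{(a)} If $n\geqslant m+j+2$, then $r^m_{j,n}=S^m_{j,n}$.

\textup{(b)} If $m\leqslant n$ and $2\leqslant j<n$, then
\[
r^m_{j,n}=(-1)^{j+n}\frac{\omega_j}{\omega_n}\bigl(r^m_{n,j}-\delta_{m,n}\,\mu_{j,0}\bigr)+S^m_{j,n}.
\]

\textup{(c)} If $\beta=0$, then $r^m_{j,n}=(-1)^{j+n}(\omega_j/\omega_n)\,r^m_{n,j}$ for all $m,n,j\geqslant0$.
\end{theorem}

\begin{proof}
Repeated integration by parts gives the following variant of \cite[Theorem 2.3]{LX}:
\begin{equation}\label{ibp}
p_m*p_n=\sum_{k=0}^mp_m^{(k)}(0)\,\cT^{k+1}p_n-\sum_{k=0}^m(\cT^{k+1}p_n)(0)\,p_m^{(k)} .
\end{equation}
Pair it with $p_j$. In (a) and (b) we have $m-j\leqslant n-2$, so the second sum, with its sign, contributes $S^m_{j,n}$. In (a) the first sum contributes nothing, by Lemma \ref{anti}. In (b) we transform it by \eqref{symT} and compare with \eqref{ibp} for $p_m*p_j$, paired with $p_n$. There the second sum contributes $\delta_{m,n}\mu_{j,0}$.

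Formula \eqref{ibp} holds for any choice of antiderivative, and in (c) we take $\cT=\int_0^x$, which removes the second sum. For $\beta=0$ we have $s>0$, $P_n(0)=(-1)^n$ and $a_n^+-a_n^0+a_n^-=0$. Hence \eqref{tri} holds with all three terms for every $n\geqslant1$, and $\cT P_0-a_0^+P_1$ is constant. The proof of \eqref{symT} now applies to all $j,n\geqslant0$.
\end{proof}

\subsection{Legendre case}

The zeros listed in the next theorem are known \cite{HT,LX}. What is new is that there are no others, although the coefficients oscillate.

\begin{theorem}\label{legendre}
Let $\alpha=\beta=0$. Then $r^m_{j,n}=0$ if and only if one of $m,n,j$ exceeds the sum of the other two by at least $2$, or $(m,n,j)$ is a permutation of $(0,k,k)$ with $k\geqslant1$.
\end{theorem}

\begin{proof}
Assume $m\leqslant n$. The formulas $2P_0*P_0=P_0+P_1$ and $2(2n+1)P_0*P_n=P_{n+1}-P_{n-1}$, $n\geqslant1$, settle the case $m=0$. The other listed zeros follow from \eqref{def} and Theorem \ref{reflect}(a),(c).

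Let $m\geqslant1$. The linear map $(2x)^k/k!\mapsto y^k$ sends $2f*g$ to $y$ times the product of the images of $f$ and $g$. The images $F_n$ of the $P_n$, which are Bessel polynomials up to signs, therefore satisfy
\[
F_0=1,\quad F_1=y-1,\quad F_{n+1}=(2n+1)yF_n+F_{n-1},\qquad
yF_mF_n=\sum_j\rho^{m;(0,0)}_{j,n}F_j .
\]
The $F_n$ have integer coefficients and odd leading coefficients. So the $\rho$-coefficients have odd denominators, and we may compute them modulo $4$. Since $2n+1\equiv(-1)^n$, we have $F_n\equiv(-1)^{n(n-1)/2}V_n \pmod 4$, where $V_0=1$, $V_1=y-1$ and $V_{n+1}=yV_n-V_{n-1}$. For $y=2\cos\theta$,
\[
V_n=\frac{\cos(n+\frac12)\theta}{\cos\frac12\theta}=\sum_{|k|\leqslant n}(-1)^{n-k}e^{ik\theta}.
\]
Thus $yV_m=\sum_{|k|\leqslant m+1}c_ke^{ik\theta}$, where $c_k=c_{-k}$ is $\pm2$ for $|k|<m$ and $\pm1$ for $|k|=m,m+1$. It follows that
\[
yV_mV_n=\sum_{|k|\leqslant m+1}c_kV_{n+k},\qquad V_{-1}=V_0 .
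\]
Hence $\rho^{m;(0,0)}_{j,n}\equiv\pm c_{j-n}\not\equiv0\pmod4$ whenever $|j-n|\leqslant m+1$, unless $m=n$ and $j=0$.
\end{proof}

\subsection{Generic parameters}

Each $\rho^{m;(\alpha,\beta)}_{j,n}$ is a rational function of $\alpha$ and $\beta$ over $\mathbb Q$. This lets us deduce a converse to \eqref{block}.

\begin{corollary}
Let $\alpha$ and $\beta$ be algebraically independent over $\mathbb Q$, and let $m\leqslant n$ and $j\leqslant m+n+1$. Then $r^m_{j,n}=0$ if and only if $m<j<n-m-1$.
\end{corollary}

\begin{proof}
For each triple outside the block \eqref{block}, it suffices to find one pair $(\alpha,\beta)$ at which the coefficient is nonzero. By Theorem \ref{legendre}, two cases remain. For a permutation of $(0,k,k)$, take $\beta=0\ne\alpha$ and use $a_k^0\ne0$ and Theorem \ref{reflect}(c). For $n\geqslant m+j+2$ and $j\leqslant m$, take $(\alpha,\beta)=(0,2)$. Then Theorem \ref{reflect}(a) gives the value $\mu_{n,0}$ if $j=m$, and $\mu_{n,1}D_1$ if $j<m$. Both are nonzero by \eqref{mu} and \eqref{D1}.
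\end{proof}

\begin{remark}
Special parameters can have extra zeros. In the Chebyshev case, $f=T_3(2x-1)$ has $f(0)=-1$ and $f''(0)=-96$. The coefficients of $T_5(2x-1)$ in $\cT T_4(2x-1)$ and $\cT^3T_4(2x-1)$ are $1/20$ and $-1/1920$. So \eqref{ibp} gives $r^3_{5,4}=0$.
\end{remark}

\section{Asymptotics of the Jacobi-based coefficients}

In this section $\alpha,\beta>-1$ are fixed, $L\to\infty$, and $m\asymp n\asymp j\asymp L$. We write $\hat n=n+s/2$. The quantities $X,Y,Z,D,\lambda,\Phi$ of Section 2 now refer to the triangle with sides $\hat m,\hat n,\hat\jmath$, whose opposite angles are $A,B,C$. Put
\begin{gather*}
N=m+n+1-j,\qquad \zeta=\frac X{(2m^2n^2)^{1/3}},\qquad
\Ai_\beta(\zeta)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}v^{1-\beta}e^{v^3/3-\zeta v}\md v,\\
\cA=\frac{\hat\jmath}{\sqrt\pi\,\hat m\hat n}\,|\cos A\cos B\cos C|^{\frac14-\frac\beta2}(\sin C)^{\alpha+\beta-2},\qquad
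\cB=\sqrt{8mnj}\,\Bigl(\frac j{mn}\Bigr)^\beta .
\end{gather*}
Thus $\Ai_1=\Ai$ and $\Ai_0=-\Ai'$. Two of the barycentric coordinates of the orthocenter are
\[
u_*=\cot B\cot C=-XY/D,\qquad v_*=\cot A\cot C=-XZ/D .
\]
For an acute triangle we put
\[
\Theta=\hat m\vartheta(u_*)+\hat n\vartheta(v_*)-\hat\jmath\,\vartheta(u_*+v_*),\qquad \vartheta(x)=2\arcsin\sqrt x .
\]

\begin{theorem}\label{main}
Let $j\geqslant\max(m,n)$.

\textup{(i)} If $N\geqslant0$ is fixed, then
\[
r^m_{j,n}\sim\frac{2^{s-2}}{\sqrt{2\pi}}\,\frac{m!\,n!}{j!}\,\frac{(-2)^N}{N!}.
\]

\textup{(ii)} If $N\to\infty$ and $\zeta\to+\infty$, then
\[
r^m_{j,n}\sim(-1)^N\cA\,e^{-\Phi}.
\]

\textup{(iii)} If $\zeta$ is bounded, then
\[
r^m_{j,n}=(-1)^N\cB\,(2m^2n^2)^{(\beta-2)/3}\bigl(\Ai_\beta(\zeta)+o(1)\bigr).
\]

\textup{(iv)} If $\limsup C<\pi/2$, then
\begin{multline*}
r^m_{j,n}=(-1)^N\Bigl(2\cA\cos\bigl(\Theta-\tfrac{2\beta-1}4\pi\bigr)+\frac{\cB\,|X|^{\beta-2}}{\Gamma(\beta-1)}\Bigr)\\
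+\delta_{j,n}\,\mu_{m,0}+\delta_{j,m}\,\mu_{n,0}+O(L^{-2})+o(L^{\beta-5/2}).
\end{multline*}
\end{theorem}

In (iv) we have $\cA\asymp L^{-1}$ and $\cB|X|^{\beta-2}\asymp L^{\beta-5/2}$. So, for $j>\max(m,n)$, the cosine term leads if $\beta<3/2$ and the second term leads if $\beta>3/2$.

The proof uses four known facts about Jacobi polynomials. Let $d=x(1-x)$ and $q(x)=x^{-\beta/2-1/4}(1-x)^{-\alpha/2-1/4}$. Let $q_L$ be $q$ with $x$ and $1-x$ replaced by $x+L^{-2}$ and $1-x+L^{-2}$.

\smallskip
(J1) Let $x=-\sinh^2(\xi/2)$ with $|\Im\xi|\leqslant\pi$, let $W(\xi)=\sinh^{\beta+1/2}(\xi/2)\cosh^{\alpha+1/2}(\xi/2)$, and let $Q_n(x)=\int_0^1p_n(t)w(t)(x-t)^{-1}\md t$. If $n\Re\xi\to\infty$ and $x$ stays away from $1$, then uniformly
\[
p_n(x)\sim\frac{(-1)^ne^{\hat n\xi}}{\sqrt{2\pi}\,W(\xi)},\qquad p_n(x)Q_n(x)\frac{\md x}{\md\xi}\to1 .
\]
These are the classical exterior asymptotics. Near $x=0$ they are the large-argument forms of the Bessel-type expansions \cite{Ell,KMVV}.

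(J2) For each $K$, on the part of $(0,1)$ where $n\sqrt d\gtrsim1$,
\[
p_n=\Re\bigl(b_ne^{i\hat n\vartheta}\bigr)+O\bigl(q\,(n\sqrt d)^{-K}\bigr),\qquad b_n^{(k)}=O(qd^{-k})\quad(k\geqslant0).
\]
On compact subsets of $(0,1)$, $b_n=(-1)^n\sqrt{2/\pi}\,e^{-i(2\beta+1)\pi/4}q+O(1/n)$. This is the Liouville--Green expansion \cite[Ch.~10]{Olver} for Jacobi's equation, normalized by Darboux's formula \cite[Theorem 8.21.8]{Sz}.

(J3) For each integer $k$ we have $|p_n^{(k)}|\lesssim L^k(d+L^{-2})^{-k/2}q_L$ on $[0,1]$, where $p_n^{(k)}$ means $p_n^{[-k]}$ if $k<0$. This is \cite[Theorem 7.32.2]{Sz}, which holds for all real parameters.

(J4) Let $\cJ_\nu(x)=x^{-\nu/2}J_\nu(2\sqrt x)=\sum_k(-x)^k/(k!\,\Gamma(k+\nu+1))$. Locally uniformly in $\mathbb C$,
\[
(-1)^nn^{-\beta-1/2}p_n(x/n^2)\to\sqrt2\,\cJ_\beta(x),\qquad n^{-\alpha-1/2}p_n(1-x/n^2)\to\sqrt2\,\cJ_\alpha(x).
\]
This is the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}.

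\smallskip
We also record two elementary identities. For $x=u+v$ and $k(x)=1/x-1/(1-x)$,
\begin{equation}\label{hess}
\cH=\begin{pmatrix}k(u)-k(x)&-k(x)\\-k(x)&k(v)-k(x)\end{pmatrix}
\quad\text{has}\quad\det\cH=\frac2{x(1-u)(1-v)}.
\end{equation}
At $(u,v)=(u_*,v_*)$, the relations $D=4\hat m^2\hat n^2\sin^2C$ and $|X|YZ=8(\hat m\hat n\hat\jmath)^2|\cos A\cos B\cos C|$ give
\begin{equation}\label{amp}
\cA=\frac1{\sqrt\pi\,\lambda}\Bigl|\frac x{uv}\Bigr|^{\frac\beta2+\frac14}\Bigl(\frac{1-x}{(1-u)(1-v)}\Bigr)^{\frac\alpha2-\frac14}.
\end{equation}

\subsection{Flat, obtuse, and right triangles}

Cauchy's formula on the ellipse \eqref{ellipse} gives
\[
r^m_{j,n}=\frac1{2\pi i}\oint(p_m*p_n)Q_j\md x=\frac1{2\pi}\int_{-\pi}^\pi\!\int_0^1I\md t\md\theta,\qquad
I=x\,p_m(tx)\,p_n((1-t)x)\,Q_j(x)\frac{\md x}{\md\xi}.
\]
Let $\xi_1=2\arsinh(\sqrt t\sinh(\xi/2))$, so that $\Re\xi_1=\gamma(\varrho(tx))$, and define $\xi_2$ likewise with $1-t$ for $t$. Put
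\[
\Psi=\hat m\xi_1+\hat n\xi_2-\hat\jmath\,\xi,\qquad G=\frac{\sinh^2(\xi/2)\,W(\xi)}{W(\xi_1)W(\xi_2)}.
\]
We shall always have $L^{-1/3}\lesssim\xi_0\lesssim\log L$. Orthogonality and the Chebyshev expansion of the Cauchy kernel give $|Q_j(x)|\leqslant L^{O(1)}e^{-j\xi_0}$. With Bernstein's inequality this shows that, for all $t$ and $\theta$,
\begin{equation}\label{crude}
|I|\leqslant L^{O(1)}e^{\Re\Psi}.
\end{equation}
Now let $t$ stay in a compact subset of $(0,1)$. If $|\theta|\leqslant1$ or $\xi_0\to\infty$, then (J1) and Lemma \ref{shrink} give, uniformly,
\begin{equation}\label{fine}
I\sim(-1)^N(2\pi)^{-1/2}\,G\,e^\Psi .
\end{equation}
For such $t$ we also have
\begin{align}
\xi_1&=\xi+\log t+2\,\frac{1-t}t\,e^{-\xi}+O(e^{-2\xi_0})&&(\xi_0\to\infty),\label{large}\\
\xi_1&=\sqrt t\,\Bigl(\xi+\frac{1-t}{24}\,\xi^3\Bigr)+O(|\xi|^5)&&(\xi\to0).\label{small}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
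Take $\xi_0=\log L$. By \eqref{crude} and Lemma \ref{shrink}, $|I|\leqslant L^{O(1)}(t+O(1/L))^m(1-t+O(1/L))^n$. Hence only an arbitrarily small neighborhood of $t_0=m/(m+n)$ contributes. There \eqref{fine} and \eqref{large} give
\[
I=(-1)^N\frac{2^{s-2}}{\sqrt{2\pi}}\,t^m(1-t)^n\,e^{N\xi}\Bigl(\exp(2je^{-\xi})+O(|t-t_0|)+o(1)\Bigr).
\]
The mean of $e^{N\xi}\exp(2je^{-\xi})$ over $\theta$ is $(2j)^N/N!$, and $\int_0^1t^m(1-t)^n\md t\sim j^{-N}m!\,n!/j!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Take $z$ from \eqref{Phi} and let $t_*=z_1/z=Y/(Y+Z)$, which stays away from $0$ and $1$. By \eqref{crit}, $(t,\theta)=(t_*,0)$ is a critical point of $\Psi$, with critical value $-\Phi$. Put $M_1=Lz\gamma'(z)$ and $M_2=M_1/(1+z)$. On $(0,z]$ we have $\gamma'\geqslant\gamma'(z)$ and $\gamma''\leqslant-\gamma'(z)/(2z)$. So Lemma \ref{shrink} gives, for all $t$ and $\theta$,
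\begin{equation}\label{gauss}
-\Phi-\Re\Psi\gtrsim M_1(t-t_*)^2+M_2\,t(1-t)\theta^2\gtrsim M_1(t-t_*)^2+M_2\theta^2 .
\end{equation}
Since $D\asymp L^3N$, we have $z\asymp X/(LN)$. Passing to a subsequence, we distinguish two cases.

Suppose that $z$ is bounded. Then $M_1\asymp M_2\asymp L\xi_0$ and $L\xi_0^3\gtrsim\zeta^{3/2}\to\infty$. By \eqref{crude} and \eqref{gauss}, we may restrict the integral to a small fixed neighborhood of $(t_*,0)$. There the third derivatives of $\Psi$ are $O(L)=o(M_2^{3/2})$.

Suppose that $z\to\infty$. Then $M_1\asymp L$ and $M_2\gtrsim N\to\infty$. We may restrict $t$ to a small fixed neighborhood of $t_*$, keeping all $\theta$. By \eqref{large} and Cauchy's estimates, the third derivatives of $\Psi$ are $O(M_1)$, and those involving $\theta$ are $O(M_2)$.

In both cases \eqref{fine} holds on the retained region. Set $t=t_*+t'/\sqrt{M_1}$ and $\theta=\theta'/\sqrt{M_2}$, and let $G_*$ be the value of $G$ at the critical point. For bounded $(t',\theta')$, the cubic Taylor remainder of $\Psi$ tends to $0$. Since $M_2\min(1,\xi_0)^2\to\infty$, the ratio $G/G_*$ tends to $1$ there, and it is $O((1+|\theta'|)^{O(1)})$ on the whole retained region. Finally, \eqref{gauss} provides a Gaussian majorant.

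The Hessian of $\hat m\gamma(z_1)+\hat n\gamma(z_2)-\hat\jmath\gamma(z_1+z_2)$ at the critical point is $\lambda\cH/2$, with $(u,v)=(-z_1,-z_2)=(u_*,v_*)$. The Jacobian of $(z_1,z_2)$ with respect to $(t,\xi)$ has square $z^3(1+z)$. Hence, by \eqref{hess},
\[
\Delta_*:=\Psi_{tt}\Psi_{\theta\theta}-\Psi_{t\theta}^2=\frac{\lambda^2z^2(1+z)}{2(1+z_1)(1+z_2)}\asymp M_1M_2 .
\]
Here $\Psi_{tt}$ and $\Psi_{\theta\theta}$ are negative and $\Psi_{t\theta}$ is imaginary, so the Gaussian integral equals $2\pi/\sqrt{\Delta_*}$. Dominated convergence gives $r^m_{j,n}\sim(-1)^NG_*e^{-\Phi}/\sqrt{2\pi\Delta_*}$. By \eqref{amp}, $G_*/\sqrt{2\pi\Delta_*}=\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
Write $(\hat m,\hat n)=H(\sin\phi_0,\cos\phi_0)$ and $t=\sin^2\phi$, so that $\hat m\sqrt t+\hat n\sqrt{1-t}=H\cos(\phi-\phi_0)$. Take $\xi_0=2H(2m^2n^2)^{-1/3}\asymp L^{-1/3}$. Then $(\hat\jmath-H)\xi_0=\zeta+o(1)$ and $2\sqrt z=\xi_0+O(1/L)$. The inequality $\gamma(\varrho)\leqslant2\sqrt\varrho$ and Lemma \ref{shrink} give
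\[
\Re\Psi\leqslant O(1)-\xi_0\Bigl(H\bigl(1-\cos(\phi-\phi_0)\bigr)+\tfrac14\hat m\sqrt t\,(1-t)\sigma\Bigr)
\leqslant O(1)-c_0L^{2/3}\bigl((\phi-\phi_0)^2+\theta^2\bigr)
\]
for some $c_0>0$. By \eqref{crude}, we may restrict the integral to $|\phi-\phi_0|,|\theta|\leqslant L^{-1/3}\log L$. Put $v=\xi/\xi_0$ and $g=\hat m\hat n/H^2$. On this region \eqref{small} gives
\[
\Psi=\tfrac13v^3-\zeta v-\tfrac12H\xi(\phi-\phi_0)^2+o(1),\qquad
G\md t\sim2g^{1/2-\beta}(\xi/2)^{3/2-\beta}\md\phi .
\]
After rescaling, the resulting integrand is absolutely integrable over the whole plane. The $\phi$-integral is $\sqrt{2\pi/(H\xi)}$, and so
\[
r^m_{j,n}=(-1)^N\sqrt{8/H}\,g^{1/2-\beta}(\xi_0/2)^{2-\beta}\bigl(\Ai_\beta(\zeta)+o(1)\bigr).
\]
Since $H\sim j$, this is the assertion.
\end{proof}

\subsection{Acute triangles}

Here we use the real integral
\[
r^m_{j,n}=\iint F,\qquad F=p_m(u)\,p_n(v)\,p_j(x)\,w(x),\qquad x=u+v,\quad y=1-x,
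\]
taken over the simplex $u,v,y\geqslant0$. Passing to a subsequence, we fix the parities of $m,n,j$ and assume that $(m,n,j)/L$ converges to the sides $\tau$ of an acute triangle. Fix a small closed ball $\mathcal U$ about $\tau$ consisting of acute triangles. Fix also a smooth function $\eta_0$, supported in the open simplex, which equals $1$ near the points $(u_*,v_*)$ of all triangles in $\mathcal U$. Unless stated otherwise, the estimates below are uniform for index triples with $(\hat m,\hat n,\hat\jmath)/L\in\mathcal U$.

By (J2), $F$ oscillates with the phases $\psi=\pm\hat m\vartheta(u)\pm\hat n\vartheta(v)\pm\hat\jmath\vartheta(x)$. The norm $|\nabla\psi|$ dominates the differences between the three numbers $\hat m\vartheta'(u)$, $\hat n\vartheta'(v)$ and $\hat\jmath\vartheta'(x)$. If the ratios of these numbers tend to $1$, then $u(1-u):v(1-v):y(1-y)$ approaches $\hat m^2:\hat n^2:\hat\jmath^2$. Now $u(1-u)+v(1-v)-y(1-y)=2uv$, and likewise for the other pairs. So $vy:uy:uv$ approaches $Z:Y:-X$, that is, $(u,v)$ approaches $(u_*,v_*)$. Consequently
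\begin{equation}\label{grad}
|\nabla\psi|\gtrsim L\min(u,v,y)^{-1/2}\qquad\text{where }\eta_0\ne1 .
\end{equation}
For the same reason, the only critical point is $(u_*,v_*)$, for the signs $\pm(+,+,-)$. With the signs $(+,+,-)$ the Hessian is $-\lambda\cH/2$. It is negative definite, by \eqref{hess} and because $k$ is decreasing on $(0,1)$. The method of stationary phase and \eqref{amp} give
\begin{equation}\label{stat}
\begin{aligned}
\iint F\eta_0&=\frac{(-1)^{m+n+j}}4\Bigl(\frac2\pi\Bigr)^{3/2}\frac{4\pi\,q(u)q(v)q(x)w(x)}{\lambda\sqrt{\det\cH}}\bigg|_{(u_*,v_*)}\cos\bigl(\Theta-\tfrac{2\beta+3}4\pi\bigr)+O(L^{-2})\\
&=(-1)^N\,2\cA\cos\bigl(\Theta-\tfrac{2\beta-1}4\pi\bigr)+O(L^{-2}).
\end{aligned}
\end{equation}

We turn to the boundary of the simplex. The distances to its vertices are measured by $\ell_0=x$, $\ell_1=1-u$ and $\ell_2=1-v$. Fix a large integer $K=K(\alpha,\beta)$. For a smooth function $\eta(u,v)$ define the edge term
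\[
\cE(\eta)=\sum_{k=0}^{K-1}(-1)^k\mu_{m,k}\int_0^1\partial_u^k\bigl[\eta(u,x-u)\,p_n(x-u)\bigr]_{u=0}\,p_j(x)w(x)\md x+(\cdots),
\]
where $(\cdots)$ is the same sum with $(m,u)$ and $(n,v)$ interchanged.

\begin{lemma}\label{local}
Let $L^{-2}\leqslant\delta\leqslant1$ and $\Lambda=L\sqrt\delta$. Suppose that $\eta$ is supported where $\min_i\ell_i\asymp\delta$, that it vanishes where $\eta_0=1$, and that its derivatives of each order $k\geqslant0$ are $O(\delta^{-k})$. Then
\[
\iint F\eta=\cE(\eta)+O(L^{\beta-5/2}\Lambda^{-2}).
\]
If in addition $j-\max(m,n)\gtrsim L$, then $\cE(\eta)=O(L^{\beta-5/2}\Lambda^{-2})$.
\end{lemma}

\begin{proof}
Rescaling by $L^2$ at each vertex shows that
\begin{equation}\label{trivial}
\iint_{\operatorname{supp}\eta}q_L(u)q_L(v)q_L(x)w(x)\lesssim L^{\beta-5/2}\Lambda^{K_0},
\end{equation}
where $K_0$ depends only on $\alpha$ and $\beta$. It suffices to gain a factor $\Lambda^{-K/2}$ over this bound.

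Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\varepsilon=c_0\delta/\Lambda$, so that $L\sqrt\varepsilon\asymp\Lambda^{1/2}$ and $1/\varepsilon\asymp L/\sqrt\delta$. Choose the constant $c_0$ so small that, on the support of $\eta$, whenever one of $u,v,y$ is at most $2\varepsilon$, the other two exceed $2\varepsilon$ and are $\gtrsim\delta$. The cutoffs $\chi(u/\varepsilon)$, $\chi(v/\varepsilon)$ and $\chi(y/\varepsilon)$ split the integral into three disjoint strips and a remainder.

In the strip $u\leqslant2\varepsilon$ we fix $x$ and integrate by parts $K$ times in $u$, using the antiderivatives $p_m^{[k]}$. The boundary terms form the first sum in $\cE(\eta)$. By (J3), each integration of $p_m$ gains a factor $\sqrt\varepsilon/L$, and each derivative of $\chi\eta p_n$ costs $O(1/\varepsilon)$. The remaining integral therefore gains $(L\sqrt\varepsilon)^{-K}\asymp\Lambda^{-K/2}$. The strip $v\leqslant2\varepsilon$ gives the second sum in the same way.

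In the strip $y\leqslant2\varepsilon$ we fix $u$ and integrate by parts in $x$. By Rodrigues' formula, $p_jw$ has the successive antiderivatives
\[
(-1)^k\frac{(j-k)!}{j!\sqrt{h_j}}\,P_{j-k}^{(\alpha+k,\beta+k)}(2x-1)\,d^kw=O\bigl((\sqrt d/L)^kq_Lw\bigr).
\]
They vanish at $x=1$ for $k\geqslant1$. So there are no boundary terms, and the gain is again $\Lambda^{-K/2}$.

In the remainder, $e=\min(u,v,y)\geqslant\varepsilon$. We insert (J2), whose error terms gain $\Lambda^{-K/2}$. Each derivative of an amplitude or a cutoff costs $O(1/e)$, and the $k$-th derivatives of $\psi$ are $O(Le^{1/2-k})$ for $k\geqslant1$. By \eqref{grad}, each integration by parts with the operator $-i|\nabla\psi|^{-2}\nabla\psi\cdot\nabla$ gains $(L\sqrt e)^{-1}\lesssim\Lambda^{-1/2}$. This proves the first assertion.

The integrals in $\cE(\eta)$ are supported where $d\asymp\delta$, and $\mu_{m,k}=O(L^{\beta-3/2-2k})$. By (J3), the terms of $\cE(\eta)$ are thus $O(L^{\beta-5/2}\Lambda)$, even with absolute values inside the integrals. Derivatives of Jacobi polynomials are Jacobi polynomials with the same $\hat n$, so (J2) produces the phases $(\hat\jmath\pm\hat n)\vartheta$ and $(\hat\jmath\pm\hat m)\vartheta$. If $j-\max(m,n)\gtrsim L$, each integration by parts gains $\Lambda^{-1}$, and three of them suffice.
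\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iv)}]
For $j\geqslant\max(m,n)$, orthogonality gives $\cE(1)=\delta_{j,n}\mu_{m,0}+\delta_{j,m}\mu_{n,0}$. Put
\[
\Omega=L^{5/2-\beta}\Bigl(r^m_{j,n}-\iint F\eta_0-\cE(1)\Bigr).
\]
In view of \eqref{stat}, it is enough to prove that
\begin{equation}\label{goal}
\Omega\to(-1)^N\sqrt8\,(abc)^{\frac\beta2+\frac14}\,\frac{(a+b-c)^{\beta-2}}{(ab)^\beta\,\Gamma(\beta-1)}
\end{equation}
whenever $j\geqslant\max(m,n)$ and $(m,n,j)/L$ tends to an interior point $(\sqrt a,\sqrt b,\sqrt c)$ of $\mathcal U$.

\emph{Reduction to the vertices.} For $R\geqslant1$ let $\chi_i^R=\chi(L^2\ell_i/R)$. The function $1-\eta_0-\sum_i\chi_i^R$ is the sum of the dyadic differences $\chi_i^{2^{l+1}R}-\chi_i^{2^lR}$, which have $\Lambda^2=2^lR$, and one last piece with $\delta\asymp1$. Since $\cE(\eta_0)=0$, Lemma \ref{local} gives
\begin{equation}\label{vertices}
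\Omega=L^{5/2-\beta}\sum_{i=0}^2\Bigl(\iint F\chi_i^R-\cE(\chi_i^R)\Bigr)+O(1/R).
\end{equation}
For fixed $R$, (J4) and \eqref{mu} show that the main term converges to a continuous function $\Omega_R(a,b,c)$. Suppose that \eqref{goal} is known for $c>\max(a,b)$. Then $\Omega_R$ differs from the right-hand side of \eqref{goal} by $O(1/R)$, uniformly on that set. By continuity the same is true for $c=\max(a,b)$, and \eqref{vertices} gives \eqref{goal} there as well.

We may therefore assume $c>\max(a,b)$. By the second part of Lemma \ref{local}, \eqref{vertices} then holds without the terms $\cE(\chi_i^R)$. Let $f_0=\cJ_\beta(ax)*\cJ_\beta(bx)$, and define $f_2$ by $x^\alpha f_2=\cJ_\beta(ax)*(x^\alpha\cJ_\alpha(cx))$. By (J4),
\begin{align*}
L^{5/2-\beta}\iint F\chi_0^R&\to(-1)^{N+1}\sqrt8\,(abc)^{\frac\beta2+\frac14}\int_0^\infty\chi(x/R)f_0(x)\cJ_\beta(cx)\,x^\beta\md x,\\
L^{5/2-\beta}\iint F\chi_2^R&\to(-1)^m\sqrt8\,a^{\frac\beta2+\frac14}(bc)^{\frac\alpha2+\frac14}\int_0^\infty\chi(x/R)f_2(x)\cJ_\alpha(bx)\,x^\alpha\md x .
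\end{align*}
The vertex $i=1$ is obtained from $i=2$ by exchanging $m$ and $n$. Lemma \ref{local}, applied to $\chi_i^{2R}-\chi_i^R$, shows that these integrals converge locally uniformly in $(a,b,c)$ as $R\to\infty$ through powers of $2$. Their limits can thus be computed in the sense of distributions.

\emph{Evaluation of the limits.} Let $\kappa$ be a compactly supported distribution on $[0,\infty)$ which is an integrable function near $0$. Suppose that $f(x)=\kappa[\cJ_\nu(tx)]$, where $\kappa$ acts in the variable $t$ and $\nu>-1$. Then
\begin{equation}\label{hankel}
t^\nu\int_0^\infty\chi(x/R)f(x)\cJ_\nu(tx)\,x^\nu\md x\to\kappa(t)
\end{equation}
as distributions on $(0,\infty)$. Indeed, for a test function $\varphi$, the transform $\tilde\varphi(x)=\int\varphi(t)\cJ_\nu(tx)t^\nu\md t$ decreases rapidly, and Hankel's inversion formula gives $\int\tilde\varphi(x)\cJ_\nu(tx)x^\nu\md x=\varphi(t)$.

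Let $g_\nu(t)=t_+^{\nu-1}/\Gamma(\nu)$, a distribution depending analytically on $\nu$. We claim that $f_0$ and $f_2$ have such representations, with $\nu=\beta$ and $\nu=\alpha$ respectively, and with
\[
\kappa_0=\frac{t^\beta}{(ab)^\beta}\frac{\md}{\md t}\bigl[(1_{t>a}-1_{t<b})\,g_\beta(a+b-t)\bigr],\qquad
\kappa_2=\frac1{a^\beta}\frac{\md}{\md t}\bigl[1_{t>c}\,g_\beta(a+c-t)\bigr].
\]
On comparing power series in $x$, the claim becomes, for $p\geqslant0$,
\[
\frac{-\kappa_0[t^p]}{\Gamma(p+\beta+1)}=\sum_{k+l=p-1}\frac{a^kb^l}{\Gamma(k+\beta+1)\Gamma(l+\beta+1)},\qquad
\frac{-\kappa_2[t^p]}{p!}=\sum_{k+l=p-1}\frac{a^kc^l}{\Gamma(k+\beta+1)\,l!}.
\]
By analytic continuation we may assume $\beta>1$. The second identity follows from integration by parts, the binomial theorem, and the beta integral. In the first, integration by parts turns the left-hand side into
\[
(ab)^{-\beta}\int_a^{a+b}\bigl[g_{p+\beta}(t)\,g_\beta(a+b-t)-g_\beta(t)\,g_{p+\beta}(a+b-t)\bigr]\md t .
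\]
The integrand is the derivative of $-\sum_{k+l=p-1}g_{k+\beta+1}(t)\,g_{l+\beta+1}(a+b-t)$, which proves the claim.

Since $b<c$, the distribution $\kappa_2$ vanishes near $t=b$. By \eqref{hankel}, the vertex $i=2$ contributes nothing, and the same holds for $i=1$. Near $t=c$ we have $\kappa_0=-(ab)^{-\beta}t^\beta g_{\beta-1}(a+b-t)$, so the vertex $i=0$ gives \eqref{goal}.
\end{proof}

\subsection{The remaining coefficients}

Let $m\leqslant n$ and $j<n$. Theorem \ref{reflect}(b) expresses $r^m_{j,n}$ through $S^m_{j,n}$ and the coefficient $r^m_{n,j}$, which is zero or of the type treated in Theorem \ref{main}. It remains to evaluate $S^m_{j,n}$ for $j<m$. No condition on the shape of the triangle is needed for this.

\begin{proposition}\label{propS}
If $j<m\leqslant n$, then
\[
S^m_{j,n}=\frac{(-1)^n\sqrt{8mnj}}{\Gamma(\beta-1)\,n^\beta}
\Bigl[(-1)^{m+j}\Bigl(\frac jm\Bigr)^\beta(n^2+m^2-j^2)^{\beta-2}-\Bigl(\frac jm\Bigr)^\alpha(n^2-m^2+j^2)^{\beta-2}\Bigr]+o(L^{\beta-5/2}).
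\]
\end{proposition}

\begin{proof}
Let $\nu_k=(n+k+1)(n+s-k-1)$ and $y_k=(k-1)!\,D_k/(2\sqrt{mj}\,\nu_2\cdots\nu_k)$, with $y_k=0$ for $k>m-j$. By \eqref{mu},
\[
S^m_{j,n}=2\sqrt{mj}\,\mu_{n,1}\sum_{k\geqslant1}\frac{(2-\beta)_{k-1}}{(k-1)!}\,y_k,\qquad
\mu_{n,1}=(-1)^{n+1}\frac{\sqrt2\,n^{\beta-7/2}}{\Gamma(\beta-1)}\bigl(1+O(1/L)\bigr).
\]
Put $\kappa=(m^2-j^2)/n^2$, which stays away from $1$. For each fixed $k$,
\begin{equation}\label{yk}
y_k=\kappa^{k-1}\bigl[(j/m)^\alpha+(-1)^{m+j+k}(j/m)^\beta\bigr]+O(1/L).
\end{equation}
For $k=1$ this follows from \eqref{D1}. For $k=2$ we insert the case $k=1$ into $D_2=\sum_{j<i<m}\ip{p_m'}{p_i}\ip{p_i'}{p_j}$; the cross terms alternate in $i$ and sum to $O(L^2)$. For larger $k$ it follows from \eqref{Drec}, which reads
\[
y_{k+2}=\frac{(2k+1)(\alpha-\beta)}{\nu_{k+2}}\,y_{k+1}+\frac{(\Delta-k^2)^2-4k^2\hat\jmath^2}{\nu_{k+1}\nu_{k+2}}\,y_k,\qquad\Delta=\hat m^2-\hat\jmath^2 .
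\]

For $k+2\leqslant m-j$ we have $\nu_{k+1},\nu_{k+2}=n^2-k^2+O(L)\gtrsim L^2$ and $0\leqslant\Delta-k^2\leqslant n^2-k^2-j^2+O(L)$. The first coefficient of the recurrence is therefore $O(1/L)$. The second is nonnegative, by its factorization in \eqref{Drec}, and at most $(1-j^2/n^2)^2+O(1/L)$. Hence $y_k$ decays geometrically in $k$, uniformly in $L$. We may thus insert \eqref{yk} termwise and sum the two binomial series.
\end{proof}

In particular, suppose that $j<m$ and that the triangle stays obtuse, with longest side $n$. Then $r^m_{j,n}$ is exponentially small if $\beta\in\{0,1\}$. For every other $\beta$ it is given by the algebraic expression in Proposition \ref{propS}.

\section{Closing remarks}

The results above answer the practical question raised in \cite[\S5]{LX}. Let $f$ be a real polynomial of degree $M\geqslant1$ with $\|f\|\leqslant1$. Consider its convolution matrix $R_{j,n}=\ip{f*p_n}{p_j}$ for $0\leqslant n\leqslant N_0$, where $N_0>M$. If $n\geqslant M$ and $M^2/n\leqslant j-n\leqslant M$, then the triple $(M,n,j)$ has $X\geqslant n(j-n)$, $Y\leqslant3X$ and $Z\leqslant5n^2$, so that $\Phi_0\geqslant(j-n)/5$. Theorems \ref{general} and \ref{reflect}(b) now give
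\[
|R_{j,n}|\lesssim N_0^{O(1)}e^{-|j-n|/5}\qquad\text{if } j,n>M\text{ and }|j-n|\geqslant1+\frac{M^2}{\min(j,n)},
\]
with constants depending only on $\alpha$ and $\beta$. The band in the rows $j>M$ has on the order of $MN_0$ entries. For $0<\varepsilon<1$, only
\[
O\bigl(M^2\log(2N_0/M)+N_0\log(N_0/\varepsilon)\bigr)
\]
of them exceed $\varepsilon$ in modulus.

Some questions remain open. Theorem \ref{main} does not cover the range between parts (iii) and (iv), where $C\to\pi/2$ and $\zeta\to-\infty$. For indices of different orders of magnitude we have the bound of Section 2 and the exact formulas of Section 3, but no leading terms. Finally, we do not know whether the Chebyshev coefficients have finitely or infinitely many sporadic zeros such as $r^3_{5,4}$.

\end{document}
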